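\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{convention}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\mS}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\HZ}{\mathsf{HZ}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\Chow}{\mathsf{Chow}}
\newcommand{\cC}{\mathsf C}
\newcommand{\cA}{\mathsf A}
\newcommand{\cG}{\mathcal G}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
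\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{A Minkowski theorem for the motivic sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the finite Galois extensions of the motivic sphere spectrum over a subfield $k$ of $\C$. The motivic Galois group of $k$ acts trivially on the realization of every faithful extension, and such an extension splits after inverting an integer exactly when its rational motive is pure. Purity holds for extensions of abelian type and, under the Kimura--O'Sullivan conjecture, always. No case of the Hodge conjecture is assumed. When $k$ has finite cohomological dimension, every Galois extension is faithful, and those that are cellular, Artin--Tate, or built from projective homogeneous varieties of inner type are trivial.
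\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minkowski proved that $\Z$ has no nontrivial connected finite \'etale extension, and Rognes deduced that the sphere spectrum is separably closed \cite[Theorem 10.3.3]{rognes}. Beaudry, Hess, Kedziorek, Merling and Stojanoska \cite{bhkms} carried Rognes's Galois theory over to motivic homotopy theory and produced the first examples. The basic problem raised by their theory is to find the Galois extensions of the motivic sphere spectrum $\mS$ itself.

Rognes's argument does not transfer, because the stable motivic homotopy category $\SH(k)$ is far from being generated by its unit. There are two evident places where extensions might come from. One is the absolute Galois group of $k$, which does give Galois extensions of rational motivic cohomology. The other is the component group of the motivic Galois group of $\bar k$. The Hodge conjecture predicts that this group is trivial, but that is not known. We show that neither group contributes to the Galois theory of $\mS$.

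\subsection*{Description of the results}

Let $k\subset\C$ be a field, let $G$ be a finite group, and let $\mS\to B$ be a homotopical $G$-Galois extension in $\SH(k)$ in the sense of \cite[Section 4.1]{bhkms}. We write $\cd k$ for the Galois cohomological dimension of $k$.

\begin{enumerate}
\item[(A)] If $\cd k<\infty$, then $B$ is faithful (Theorem \ref{thm:faithful}).
\item[(B)] Suppose that $B$ is faithful. Then Andr\'e's motivic Galois group of $k$, and with it $\Gal(\bar k/k)$, acts trivially on the realization of $B$. Moreover, $B[1/N]\simeq\prod_G\mS[1/N]$ for some $N\geq1$ if and only if the rational motive of $B$ is a Chow motive. This holds whenever that motive is built from finite-dimensional Chow motives, for instance from those of products of curves (Theorem \ref{thm:main}).
\item[(C)] Suppose that $\cd k<\infty$ and that the motive of $B$ is built either from Artin--Tate motives, or from twists of motives of projective homogeneous varieties of inner type. Then $B\simeq\prod_G\mS$. In particular, $\mS$ is separably closed among cellular spectra (Theorem \ref{thm:closed}).
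\end{enumerate}

Statement (A) is not formal: the extension of Hermitian $K$-theory to algebraic $K$-theory in \cite[Section 4.3]{bhkms} is Galois but not faithful. Statements (A) and (B) make no cellularity or effectivity assumption. The part of (B) about the motivic Galois group applies also to faithful extensions of any ring spectrum that maps to motivic cohomology, such as $\mathsf{MGL}$.

The proof of (B) produces algebraic cycles by counting. The realization of $B$ is the ring $\Z^G$, and one needs its idempotents to be algebraic classes. Applying the lattice of algebraic classes to the weight complex of $B$ gives a perfect complex of $\Z[G]$-modules, whose Euler characteristic is therefore divisible by $|G|$. In the pure case this number is the rank of a subring of $\Z^G$. A subring has positive rank, so it must have full rank.

We do not prove that $\mS$ is separably closed without any hypothesis. Two things are left open: that the rational motive of $B$ is always pure, and that $N$ can always be taken to be $1$. The first follows from the Kimura--O'Sullivan conjecture. The second is a problem of integral Hodge type; see Section \ref{sec:future}.

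\subsection*{Related and future work}

Mathew \cite{mathew} attached a Galois group to any stable homotopy theory, and Naumann and Pol \cite{np} related it to separable algebras. The closest calculation to ours is that of Naumann, Pol and Ramzi for genuine equivariant spectra \cite{npr}. We know of no earlier determination of the Galois extensions of $\mS$. The rational Hodge conjecture has recently been proved for CM abelian varieties \cite{openai}. We do not use this result, and it does not cover the varieties allowed in (B).

Several ideas are borrowed. The counting argument is that of Smith theory and of Swan's work on projective modules \cite{swan}. Proposition \ref{prop:perfect} is a version of results of Rognes \cite[Proposition 6.3.3]{rognes} and of Mathew, Naumann and Noel \cite{mnn}. Detecting weights by a family of tensor functors follows Bachmann's work on quadrics \cite{bachmann-quadrics}, Vishik's isotropic realizations \cite{vishik}, and Balmer and Gallauer's work on permutation modules \cite{bg}. What is new is the use of these tools to control finite monodromy, together with the weight induction that proves (A).

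\section{A formal framework for extensions of the unit}

\subsection{Trivial extensions}

\begin{convention}
In this section $\cC$ is a presentably symmetric monoidal stable $\infty$-category whose unit $\one$ is compact. We write $\Gamma(X)$ for the spectrum of maps $\one\to X$, and $\pi_0X$ for $\pi_0\Gamma(X)$. A \emph{tensor functor} is a symmetric monoidal functor that preserves colimits. Throughout the paper $G$ is a finite group, $\cC^{BG}$ is the category of objects with $G$-action, and $\Lambda^G$ is the ring of functions from $G$ to a ring $\Lambda$.
\end{convention}

\begin{defn}
A \emph{$G$-Galois extension} in $\cC$ is a commutative algebra $B$ with $G$-action such that
\[\one\to B^{hG}\qquad\text{and}\qquad \beta\colon B\otimes B\to\textstyle\prod_GB\]
are equivalences, where $\beta$ has components $\mu\circ(1\otimes g)$. It is \emph{faithful} if $B\otimes X\simeq0$ implies $X\simeq0$, and \emph{trivial} if $B\simeq\prod_G\one$ as an algebra with $G$-action.
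\end{defn}

Every Galois extension is dualizable (\cite[Proposition 6.2.1]{rognes}, \cite[Section 2.5]{bhkms}). Call an idempotent $e\in\pi_0B$ \emph{splitting} if its translates $ge$ are pairwise orthogonal and have sum $1$. If there is such an $e$, then $B$ is coinduced from $B[e^{-1}]\simeq B^{hG}\simeq\one$. So $B$ is trivial if and only if it has a splitting idempotent.

\begin{lem}\label{lem:realization}
Let $B$ be a $G$-Galois extension and let $\omega\colon\cC\to\mathsf D(\Z)$ be a tensor functor. Then $\omega B$ is concentrated in degree $0$, and it is isomorphic to $\Z^G$ as a ring with $G$-action.
\end{lem}

\begin{proof}
The complex $W=\omega B$ is perfect, and $W\otimes W\simeq\prod_GW$. For each field $F$, the Poincar\'e polynomial $P$ of $W\otimes F$ satisfies $P^2=|G|P$, so it is $0$ or the constant $|G|$. If a prime $\ell$ does not divide $|G|$, then $\one/\ell\simeq(B/\ell)^{hG}$ is a retract of $B/\ell$. Hence $P=|G|$ for $F=\F_\ell$. The Euler characteristic does not depend on $F$, so $P=|G|$ for all $F$. Thus $W$ is free of rank $|G|$ in degree $0$, and $\Spec W$ is a $G$-torsor over $\Spec\Z$. It is trivial by Minkowski's theorem.
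\end{proof}

\begin{lem}\label{lem:split}
Let $\Lambda$ be $\Z$ or $\Q$, and let $\omega\colon\cC\to\mathsf D(\Lambda)$ be a tensor functor inducing an isomorphism $\pi_0\one\cong\Lambda$. Let $B$ be a faithful $G$-Galois extension with $\omega B\simeq\Lambda^G$. If $\pi_0B\to\Lambda^G$ is surjective, then $B$ is trivial.
\end{lem}

\begin{proof}
Choose $x\in\pi_0B$ lifting a primitive idempotent, and let $\varphi\colon\bigoplus_{h\in G}\one\to B$ have components $hx$. Under $\beta$, the map $B\otimes\varphi$ is given by the matrix $P=(ghx)_{g,h}$ over $\pi_0B$. The entries $\sum_gg(hx\cdot h'x)$ of $P^tP$ are transfers, so they come from $\pi_0B^{hG}=\Lambda$. Applying $\omega$ shows that $P^tP$ is the identity matrix. Therefore $B\otimes\varphi$ is an equivalence, and so is $\varphi$, by faithfulness. It follows that $\pi_0B\to\Lambda^G$ is an isomorphism and that $x$ is a splitting idempotent.
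\end{proof}

\subsection{Faithful extensions}

Call an object $Y$ of $\cC^{BG}$ \emph{$G$-perfect} if it lies in the thick subcategory generated by the induced objects $G_+\otimes X$, with $X$ dualizable. For such $Y$ and any $Z$ in $\cC$ we have
\[\Gamma(Y\otimes Z)^{tG}\simeq0\qquad\text{and}\qquad Y^{hG}\otimes Z\simeq(Y\otimes Z)^{hG},\]
and the formation of $Y^{hG}$ commutes with tensor functors. All three statements are clear for the generators.

\begin{prop}\label{prop:perfect}
Let $B$ be a dualizable commutative algebra with $G$-action.
\begin{enumerate}
\item If $\Gamma(B)^{tG}\simeq0$, then $B$ is $G$-perfect and $B^{hG}$ lies in the thick subcategory generated by $B$.
\item If $B$ is Galois, then it is faithful if and only if $\Gamma(B)^{tG}\simeq0$.
\item Tensor functors preserve faithful Galois extensions.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $E_n$ be the $n$-skeleton of a model of $EG$ of finite type. The norm map of $\Gamma(B)$ is the map $\colim_n\Gamma(E_{n+}\otimes B)^{hG}\to\Gamma(B)^{hG}$. As this is an equivalence, the unit lifts to an equivariant map $\one\to E_{n+}\otimes B$ for some $n$. Tensoring with $B$ and multiplying exhibits $B$ as an equivariant retract of $E_{n+}\otimes B$. The latter has a finite filtration by shifts of $G_+\otimes B$, which gives both claims.

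(2) Since $B$ is dualizable, $B\otimes B^{tG}\simeq(B\otimes B)^{tG}$, with $G$ acting on the second factor. This vanishes, because $B\otimes B$ is coinduced. If $B$ is faithful, we get $B^{tG}\simeq0$, and $\Gamma(B)^{tG}\simeq\Gamma(B^{tG})$ because $\one$ is compact. Conversely, if $B$ is $G$-perfect, then $Z\simeq(B\otimes Z)^{hG}$ for all $Z$, so $B$ is faithful.

(3) By (1) and (2), a faithful Galois extension is $G$-perfect. Its image under a tensor functor is thus $G$-perfect and Galois, and hence faithful.
\end{proof}

\section{Galois extensions of motivic cohomology}

\subsection{Preliminaries}\label{sec:prelim}

From now on $k$ is a subfield of $\C$. In $\SH(k)$ the compact objects are the dualizable ones. We identify Voevodsky's category $\DM(k)$ with the category of $\HZ$-modules \cite{ro} and write $M(B)=\HZ\wedge B$. The compact objects form $\DM_{gm}(k)$, which contains the category $\Chow(k)$ of integral Chow motives. We put $X\{j\}=X(j)[2j]$ and write $H_*$ for the homology of the Betti realization.

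We use the following facts about Bondarko's Chow weight structure \cite[Theorems 2.3.2 and 3.3.1, Section 6]{bondarko}. They hold integrally and rationally, compatibly with rationalization.
\begin{enumerate}
\item[(W1)] There is an exact symmetric monoidal functor of $\infty$-categories $t\colon\DM_{gm}(k)\to K^b(\Chow(k))$, the \emph{weight complex}, which is the identity on Chow motives (\cite{sosnilo}, \cite[Corollary 4.5]{aoki}).
\item[(W2)] If $t(X)$ is equivalent both to a complex in degrees $\geq0$ and to a complex in degrees $\leq0$, then $X$ is a Chow motive.
\item[(W3)] There is a convergent spectral sequence $E^1_{a,b}=H_b(t(X)_a;\Q)\Rightarrow H_{a+b}(X;\Q)$, natural from $E^2$ on. The same holds for $\ell$-adic homology, equivariantly for $\Gal(\bar k/k)$.
\end{enumerate}

Let $\cG$ be Andr\'e's motivic Galois group of $k$ \cite{andre}. It is a proreductive group over $\Q$ that acts naturally on the rational homology of Chow motives. The action of $\Gal(\bar k/k)$ on their $\ell$-adic homology factors through $\cG(\Q_\ell)$.

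Let $A$ be a $G$-Galois extension of $\HZ$. By Lemma \ref{lem:realization}, $H_*(A;\Z)=\Z^G$. By (W1) and the K\"unneth formula, the two-variable Poincar\'e polynomial $P$ of $E^2_{*,*}(A)$ satisfies $P^2=|G|P$. It is nonzero since the abutment is. Therefore
\begin{equation}\label{eqn:E2}
E^2_{0,0}(A)\cong H_0(A;\Q)=\Q^G,\qquad E^2_{a,b}(A)=0\ \text{ for }(a,b)\neq(0,0).
\end{equation}
This defines an action of $\cG$ on $H_0(A;\Q)$, which we call the \emph{monodromy} of $A$. It fixes the element $1$, since that element comes from a map of motives $\one\to A$.

\subsection{Monodromy and algebraic cycles}

The main result of this section is the following.

\begin{thm}\label{thm:HZ}
Let $A$ be a faithful $G$-Galois extension of $\HZ$.
\begin{enumerate}
\item The monodromy of $A$ is trivial.
\item If $A_\Q$ is a Chow motive, then $A_\Q$ is a trivial extension of $\HZ_\Q$.
\end{enumerate}
\end{thm}

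Both parts come from one divisibility statement. This is where the integrality of $A$ at every prime dividing $|G|$ is used.

\begin{prop}\label{prop:divisible}
Let $A$ be a faithful $G$-Galois extension of $\HZ$, and let $V$ be an additive functor from $\Chow(k)$ to finitely generated free abelian groups. Then the Euler characteristic of the complex $V(t(A))$ is divisible by $|G|$.
\end{prop}

\begin{proof}
The exact functor $V\circ t$ takes $\DM_{gm}(k)$ to perfect complexes over $\Z$. Hence it takes $G_+\otimes X$ to the perfect $\Z[G]$-complex $\Z[G]\otimes V(t(X))$. By Proposition \ref{prop:perfect}, $A$ is $G$-perfect. So $V(t(A))$ is represented by a bounded complex of finitely generated projective $\Z[G]$-modules. If $P$ is a Sylow $p$-subgroup of $G$, then each of these modules becomes free over the local ring $\Z_{(p)}[P]$ after localization at $p$. Its rank is thus divisible by $|P|$ for every $p$, and hence by $|G|$.
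\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HZ}]
(1) For a Chow motive $X$, let $V(X)$ be the group of $\cG$-invariant elements in the image of $H_0(X;\Z)\to H_0(X;\Q)$. Then $V(X)\otimes\Q=H_0(X;\Q)^{\cG}$. Taking invariants is exact because $\cG$ is proreductive. So \eqref{eqn:E2} shows that the homology of $V(t(A))\otimes\Q$ is $H_0(A;\Q)^{\cG}$, concentrated in degree $0$. The dimension of this space is positive and at most $|G|$. By Proposition \ref{prop:divisible}, it equals $|G|$.

(2) Now let $V(X)$ be the image of the cycle class map $\Hom(\one,X)\to H_0(X;\Q)$. It is finitely generated, because the map factors through $H_0(X;\Z)$. The same formula defines a functor on rational Chow motives that extends $V\otimes\Q$. By hypothesis, $t(A)\otimes\Q$ is homotopy equivalent to $A_\Q$, placed in degree $0$. The Euler characteristic of $V(t(A))$ is therefore the dimension of the image of $\pi_0A_\Q\to\Q^G$. This image contains $1$, so by Proposition \ref{prop:divisible} it is all of $\Q^G$. Lemma \ref{lem:split} now applies.
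\end{proof}

\subsection{Purity}

Let $\cA$ be one of the following categories of Chow motives. Each is closed under sums, summands, tensor products and duals.
\begin{enumerate}
\item[(a)] The rational Chow motives that are finite-dimensional in the sense of Kimura and O'Sullivan. These include the motives of products of curves and of abelian varieties \cite{kimura}.
\item[(b)] The summands of finite sums of motives $M(\Spec L')\{j\}$, where $j\in\Z$ and $L'$ runs through the subextensions of a fixed finite Galois extension $L/k$.
\item[(c)] The summands of finite sums of motives $M(Y)\{j\}$, where $j\in\Z$ and $Y$ is a projective variety that is homogeneous under a semisimple group of inner type.
\end{enumerate}
We say that a motive is \emph{of type} (a), (b) or (c) if it lies in the thick subcategory generated by such an $\cA$. The motives of type (b) are the compact Artin--Tate motives.

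\begin{prop}\label{prop:pure}
If $X$ lies in the thick subcategory generated by $\cA$ and $X\otimes X\simeq X^{\oplus n}$ for some $n\geq1$, then $X$ lies in $\cA$.
\end{prop}

The proof rests on the next lemma.

\begin{lem}\label{lem:detect}
There is a family of additive symmetric monoidal functors $\Phi$ from $\cA$ to semisimple rigid abelian tensor categories with the following property. If $d\colon X_1\to X_0$ is a map in $\cA$ and every $\Phi(d)$ is an epimorphism, then $d$ has a section.
\end{lem}

\begin{proof}
(a) Take the functor to numerical motives, which are semisimple \cite{jannsen}. A section of $\Phi(d)$ lifts to a map $s$ such that $ds-1$ is numerically trivial. Then $ds-1$ is nilpotent \cite[Proposition 7.5]{kimura}, so $ds$ is invertible.

(b) Put $\Pi=\Gal(L/k)$. The category $\cA$ consists of the $\Z$-graded summands of permutation $\Pi$-lattices. For a prime $p$ and a $p$-subgroup $P\leq\Pi$, take the Brauer quotient
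\[\Phi_{p,P}(X)=X^P\Big/\Big(pX^P+\sum_{Q<P}\operatorname{tr}_Q^PX^Q\Big).\]
It sends $\Z[S]$ to $\F_p[S^P]$, so it is a symmetric monoidal functor to graded $\F_p$-vector spaces. Suppose that all $\Phi_{p,P}(d)$ are surjective. By induction on $|P|$, the map $X_1^P\to X_0^P$ is surjective modulo $p$, and hence after localization at $p$. By transfer from Sylow subgroups, $X_1^H\to X_0^H$ is surjective for all $H\leq\Pi$. Since $X_0$ is a summand of a sum of lattices $\Z[\Pi/H]$, the map $d$ has a section.

(c) We recall three facts about motives of such varieties with $\F_p$-coefficients, over any field \cite[Section 2 and Theorem 3.5]{karpenko}. They are finite sums of indecomposables with local endomorphism rings. Each indecomposable is a twist of the \emph{upper motive} $U(Y)\subset M(Y)$ of a variety $Y$ of the same kind. Finally, the multiplicity of correspondences is a unital ring homomorphism $\End(U(Y))\to\F_p$.

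If $Y$ has a zero-cycle of degree prime to $p$, then $U(Y)=\one$. Otherwise $U(Y)$ is numerically trivial modulo $p$, since the trace of an endomorphism is the degree of a zero-cycle on $Y\times Y$. So for each field extension $E/k$, base change to $E$ followed by passage to numerical motives modulo $p$ takes values in sums of Tate motives. This gives a symmetric monoidal functor $\Phi_{p,E}$ from $\cA$ to graded $\F_p$-vector spaces.

Suppose that all $\Phi_{p,E}(d)$ are surjective. We first show that $d$ has a section modulo $p$. By the Krull--Schmidt property, $d$ is then the sum of an isomorphism and a radical map. So it suffices to show that $\pi d$ has a section for each projection $\pi\colon X_0\to U$ onto an indecomposable summand. After twisting we may assume that $U=U(Y)$. Put $E=k(Y)$. The generic point of $Y$ gives a map $\one\to U_E$ of degree $1$. By surjectivity there is a map $z\colon\one\to(X_1)_E$ such that $\pi dz$ has degree $1$. Taking the closure of a cycle representing $z$, we extend it to a correspondence $s\colon M(Y)\to X_1$. The composite $U\subset M(Y)\xrightarrow{s}X_1\xrightarrow{\pi d}U$ has multiplicity $1$. It is therefore a unit of the local ring $\End(U)$, as required.

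To pass to integral coefficients, let $I$ be the ideal of maps in $\cA$ that vanish over $\bar k$. By Rost nilpotence \cite[Theorem 8.2]{cgm}, $I$ lies in the radical of $\cA$. The varieties in question are cellular over $\bar k$, so $\End(X_0)/I$ is a finitely generated group. The map $\Hom(X_0,X_1)\to\End(X_0)/I$ induced by $d$ is surjective modulo every prime, and hence surjective. Thus $ds\equiv1$ modulo $I$ for some $s$, and $ds$ is invertible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pure}]
The weight complex $t(X)$ lies in $K^b(\cA)$. For $\Phi$ as in Lemma \ref{lem:detect}, the homology $H$ of $\Phi(t(X))$ is a bounded graded object with $H\otimes H\cong H^{\oplus n}$. In a rigid category a nonzero object has nonzero tensor square. Looking at the highest and the lowest degree of $H$, we find that $H$ is concentrated in degree $0$.

Suppose that the lowest nonzero term of $t(X)$ has negative degree. Then every $\Phi$ sends the differential into this term to an epimorphism. By Lemma \ref{lem:detect} the differential has a section, so the term can be cancelled. Hence $t(X)$ is equivalent to a complex in degrees $\geq0$. The same argument applies to the dual of $X$. By (W2), $X$ is a Chow motive. It is then a summand of the degree $0$ term of a complex in $\cA$, so it lies in $\cA$.
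\end{proof}

\subsection{Integral splitting}

\begin{thm}\label{thm:HZint}
A faithful $G$-Galois extension $A$ of $\HZ$ of type \textup{(b)} or \textup{(c)} is trivial.
\end{thm}

\begin{proof}
By Proposition \ref{prop:pure}, $A$ lies in $\cA$. By Lemma \ref{lem:split}, it is enough to show that $\pi_0A\to H_0(A;\Z)=\Z^G$ is surjective.

In case (b), $A$ is a graded $\Pi$-lattice whose $j$th piece is $H_{2j}(A;\Z)$. So it is the lattice $\Z^G$, in degree $0$. The group $\Pi$ acts trivially on it by Theorem \ref{thm:HZ}(1). Hence $\pi_0A=(\Z^G)^\Pi=\Z^G$.

In case (c), fix a prime $p$. By Proposition \ref{prop:perfect}, $\one$ lies in the thick subcategory generated by $A$, so $\Phi_{p,k}(A)\neq0$. Since $A\otimes A\simeq\prod_GA$, the graded vector space $\Phi_{p,k}(A)$ has dimension $|G|$ and lies in degree $0$. There are therefore maps $\one^{\oplus|G|}\to A\to\one^{\oplus|G|}$ whose composite is invertible modulo $p$. It follows that $\pi_0A\to H_0(A;\F_p)=\F_p^G$ is surjective. As this holds for all $p$, the proof is complete.
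\end{proof}

\section{Galois extensions of the motivic sphere}

\subsection{Faithfulness}

\begin{thm}\label{thm:faithful}
If $\cd k<\infty$, then every $G$-Galois extension $\mS\to B$ is faithful.
\end{thm}

We assume $\cd k<\infty$ for the rest of this subsection. Write $f_n$ and $s_n$ for the effective covers and the slices, and put $\mS_n=\mS/f_n\mS$. We need three known facts.
\begin{enumerate}
\item[(S1)] We have $s_0\mS=\HZ$. For $q\geq1$, the slice $s_q\mS$ is a finite sum of $\HZ$-modules $\Sigma^{a,q}\HZ/m$ with $a\geq q$ and $m\geq2$ \cite[Theorem 2.12]{rso}.
\item[(S2)] On each smooth variety, the homotopy sheaves of the tower $(f_n\mS)_n$ are pro-zero \cite[Theorem 4 and Section 7]{levine}. Hence $\lim_nf_n\mS\simeq0$ and $\mS\simeq\lim_n\mS_n$.
\item[(S3)] For a prime $p$ and $n\geq0$, the motivic complex $\Z/p(n)$ is $\tau_{\leq n}R\epsilon_*\mu_p^{\otimes n}$, where $\epsilon$ maps the \'etale site to the Zariski site \cite{voevodsky}.
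\end{enumerate}

\begin{lem}\label{lem:BL}
Let $X\in\SH(k)$ be compact, with mod $p$ \'etale realization $X_\et$.
\begin{enumerate}
\item The map $\Gamma(X\wedge\Sigma^{0,j}\HZ/p)\to R\Gamma(k_\et,X_\et\otimes\mu_p^{\otimes j})$ is an equivalence for $j\gg0$.
\item There is an integer $c$ such that $\Gamma(X\wedge\Sigma^{0,j}\HZ/p)$ is $(-c)$-connective for all $p$ and $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Each condition defines a thick subcategory. So we may assume that $X$ is a Tate twist of the dual of $\Sigma^\infty Y_+$, with $Y$ a smooth variety. On $Y$, the sheaves $R^i\epsilon_*\mu_p^{\otimes n}$ vanish for $i>\dim Y+\cd k$. Both claims now follow from (S3), since $Y$ has Zariski cohomological dimension at most $\dim Y$ and motivic cohomology vanishes in negative weights.
\end{proof}

The Galois condition says that $\mS$ satisfies descent along $B$. Motivic cohomology is not dualizable, so it does not inherit this property formally. We obtain what we need by descending induction on the weight.

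\begin{lem}\label{lem:descent}
For each prime $p$, the map $H\F_p\simeq\Gamma(\HZ/p)\to\Gamma(B\wedge\HZ/p)^{hG}$ is an equivalence.
\end{lem}

\begin{proof}
Consider the exact functor
\[h(X)=\fib\big(\Gamma(X)\to\Gamma(B\wedge X)^{hG}\big).\]
It preserves limits, because $B$ is dualizable. It vanishes on dualizable $X$, because then $(B\wedge X)^{hG}\simeq B^{hG}\wedge X\simeq X$. We show that $h(\Sigma^{0,j}\HZ/p)\simeq0$ for all $j$.

By Lemma \ref{lem:realization} and the comparison of \'etale with Betti realization, $B_\et$ is a sheaf in degree $0$ with stalk $\F_p^G$. Therefore $\F_p\to(B_\et)^{hG}$ is an equivalence. Lemma \ref{lem:BL}(1), applied to $\mS$ and to $B$, gives the claim for $j\gg0$.

Suppose that the claim holds in all weights greater than $j$. For $q\geq1$, (S1) shows that $\Sigma^{0,j}s_q\mS/p$ lies in the thick subcategory generated by $\Sigma^{0,j+q}\HZ/p$, so $h$ vanishes on it. The tower $h(\Sigma^{0,j}\mS_n/p)$, for $n\geq1$, is thus constant with value $h(\Sigma^{0,j}\HZ/p)$. By (S2) its limit is $h(\Sigma^{0,j}\mS/p)$. This is zero because $\Sigma^{0,j}\mS/p$ is dualizable.
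\end{proof}

\begin{lem}\label{lem:tate}
The motive $A=M(B)$ is $G$-perfect in $\DM(k)$.
\end{lem}

\begin{proof}
Fix a prime $p$, and let $R=\Gamma(B\wedge\HZ/p)$. This is a commutative $H\F_p$-algebra with $G$-action. Let $x_1,\dots,x_r$ be a homogeneous system of parameters of $H^*(G;\F_p)$. Let $K$ be the tensor product of the fibers of the equivariant maps $x_i\colon\F_p\to\Sigma^{|x_i|}\F_p$. Then $K$ is a perfect complex of $\F_p[G]$-modules \cite[Theorem 4.1]{bc}, so $(R\otimes K)^{tG}\simeq0$.

By Lemma \ref{lem:descent}, each $x_i$ maps to zero in $\pi_*R^{hG}$. Hence each $R\otimes x_i$ is equivariantly null, and $R$ is an equivariant retract of $R\otimes K$. It follows that $\Gamma(A)^{tG}/p\simeq R^{tG}\simeq0$, for every $p$. But $\Gamma(A)^{tG}$ is a module over $H\Z^{tG}$, so its homotopy groups are killed by $|G|$. Thus $\Gamma(A)^{tG}\simeq0$, and Proposition \ref{prop:perfect}(1) applies.
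\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faithful}]
Put $T_n=\Gamma(B\wedge f_n\mS)$, so that $T_0=\Gamma(B)$. The cofiber of $T_{n+1}\to T_n$ is $\Gamma(A\wedge_{\HZ}s_n\mS)$. Its Tate construction vanishes by Lemma \ref{lem:tate}. Therefore $\Gamma(B)^{tG}\simeq\lim_nT_n^{tG}$.

By (S2), $\lim_nT_n\simeq0$, and so $\lim_nT_n^{hG}\simeq0$. Let $c$ be the constant of Lemma \ref{lem:BL}(2) for $X=B$. By (S1), $\Gamma(B\wedge s_q\mS)$ is $(q-c)$-connective for $q\geq1$. By (S2) again, $T_n$ is $(n-c-1)$-connective for $n\geq1$. The same then holds for $(T_n)_{hG}$, so $\lim_n(T_n)_{hG}\simeq0$. We conclude that $\Gamma(B)^{tG}\simeq0$, and $B$ is faithful by Proposition \ref{prop:perfect}(2).
\end{proof}

\subsection{Splitting}

We can now prove statements (B) and (C) of the introduction.

\begin{thm}\label{thm:main}
Let $k$ be any subfield of $\C$, and let $\mS\to B$ be a faithful $G$-Galois extension in $\SH(k)$.
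\begin{enumerate}
\item The group $\cG$ acts trivially on $H_0(B;\Q)$, and $\Gal(\bar k/k)$ acts trivially on the rational $\ell$-adic realization of $B$.
\item The extension $\mS[1/N]\to B[1/N]$ is trivial for some $N\geq1$ if and only if $M(B)_\Q$ is a Chow motive.
\item The conditions in \textup{(2)} hold if $M(B)_\Q$ is of type \textup{(a)}. In particular, they hold for all $B$ if every Chow motive over $k$ is finite-dimensional.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:perfect}(3), $M(B)$ is a faithful Galois extension of $\HZ$. So (1) follows from Theorem \ref{thm:HZ}(1), together with \eqref{eqn:E2} and its $\ell$-adic analogue. Part (3) follows from (2) and Proposition \ref{prop:pure}, since Chow motives generate $\DM_{gm}(k)$.

In (2), the necessity of the condition is clear. Suppose that $M(B)_\Q$ is a Chow motive. The category $\SH(k)_\Q$ is the product of a plus part and a minus part. The plus part is $\DM(k)_\Q$ \cite[Theorem 16.2.13]{cd}, and there $B$ has a splitting idempotent by Theorem \ref{thm:HZ}(2).

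The minus part is the rationalization of $\SH(k)[\rho^{-1}]$, which is the category of sheaves of spectra on the real spectrum $\Sper k$ \cite{bachmann-real}. Each point of $\Sper k$ gives a tensor functor from $\SH(k)$ to spectra, and hence to $\mathsf D(\Z)$. By Lemma \ref{lem:realization}, every stalk of the minus part of $B_\Q$ is $\Q^G$. A splitting idempotent of a stalk extends to a neighborhood. The space $\Sper k$ is profinite, so finitely many disjoint such neighborhoods cover it. Thus the minus part also has a splitting idempotent.

We obtain a splitting idempotent in $\pi_0B_\Q=\colim_N\pi_0B[1/N]$. It is subject to finitely many equations, so it comes from a splitting idempotent of $B[1/N]$ for some $N$.
\end{proof}

\begin{thm}\label{thm:closed}
Let $\cd k<\infty$, and let $\mS\to B$ be a $G$-Galois extension such that $M(B)$ is of type \textup{(b)} or \textup{(c)}. Then $B$ is trivial. This applies in particular when $B$ is cellular.
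\end{thm}

A cellular $B$ is compact, so it lies in the thick subcategory generated by the motivic spheres, and $M(B)$ is of type (b). The theorem therefore follows from Theorem \ref{thm:faithful}, Theorem \ref{thm:HZint} and the next result.

\begin{prop}\label{prop:lift}
Let $\cd k<\infty$, and let $\mS\to B$ be a $G$-Galois extension. If $M(B)\simeq\prod_G\HZ$ as an $\HZ$-algebra with $G$-action, then $B$ is trivial.
\end{prop}

\begin{proof}
Let $\HZ^\bullet$ be the cosimplicial algebra with terms $\HZ^{\wedge(n+1)}$. The spectrum $\HZ$ is connective for the homotopy $t$-structure, with zeroth homotopy module $K^{MW}_*/\eta$. Hence $\pi_0(\HZ\wedge\HZ)=\Z$. The codegeneracy $\pi_0(B\wedge\HZ\wedge\HZ)\to\pi_0(B\wedge\HZ)$ is therefore an isomorphism $\Z^G\to\Z^G$. The two cofaces are sections of it, so they are equal.

The set of idempotents of a commutative ring spectrum is a limit-preserving functor \cite[Proposition 2.39]{mathew}, and $B\wedge-$ preserves limits. It follows that $B\wedge\Tot\HZ^\bullet$ and $B\wedge\HZ$ have the same Boolean algebra of idempotents, $G$-equivariantly. In particular $B\wedge\Tot\HZ^\bullet$ has a splitting idempotent.

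The $\mS_n$ form a tower of commutative algebras \cite{grso}. Each is a finite extension of $\HZ$-modules, so $\mS_n\simeq\Tot(\mS_n\wedge\HZ^\bullet)$. By (S2) we obtain a map of commutative algebras
\[\Tot\HZ^\bullet\longrightarrow\lim_n\Tot(\mS_n\wedge\HZ^\bullet)\simeq\lim_n\mS_n\simeq\mS.\]
It carries the idempotent to a splitting idempotent of $B$.
\end{proof}

\begin{cor}
Let $\cd k<\infty$, and let $L/k$ be a Galois extension of fields with finite group $G\neq1$. Let $B$ be the dual of $\Sigma^\infty(\Spec L)_+$. Then $\mS\to B^{hG}$ is not an equivalence.
\end{cor}

\begin{proof}
The map $\beta$ is an equivalence, because $L\otimes_kL\cong\prod_GL$. If $B$ were Galois, it would be faithful by Theorem \ref{thm:faithful}. This contradicts Theorem \ref{thm:main}(1), since $\Gal(\bar k/k)$ acts nontrivially on the realization of $B$.
\end{proof}

\section{Future directions}\label{sec:future}

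\subsection{The integer $N$}

Suppose that $\cd k<\infty$ and that $M(B)$ is an integral Chow motive. By Theorem \ref{thm:main}, the idempotents of $H_0(B;\Z)=\Z^G$ are integral Hodge classes that have algebraic multiples. By Lemma \ref{lem:split} and Proposition \ref{prop:lift}, $B$ is trivial exactly when these classes are themselves algebraic. So a nontrivial extension of this kind would give a special counterexample to the integral Hodge conjecture over $k$. We do not know whether one exists.

The argument for type (c) in Theorem \ref{thm:HZint} used that the relevant numerical motives modulo $p$ are sums of Tate motives. It cannot extend to curves, because numerical motives modulo $p$ have Galois extensions of their own.

\begin{exmp}
Let $E$ and $E'$ be non-isogenous complex elliptic curves without complex multiplication, and let $X=(h_1(E)\otimes h_1(E'))\{-1\}$. With $2$ inverted, $h_1(E)^{\otimes2}=\one\{1\}\oplus S$, where $S$ has rank $3$. Endomorphisms of $S$ act on homology by scalars, so $S$ is numerically trivial modulo $3$. The same holds for $E'$. Hence $X\otimes X\cong\one$ in numerical motives with $\F_3$-coefficients, and $X$ has dimension $4=1$ there. On the other hand $X\not\cong\one$, since $\Hom(E,E')=0$. Thus $\one\oplus X$ is a nontrivial $C_2$-Galois algebra in that category.
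\end{exmp}

\subsection{Other bases and geometric extensions}

In characteristic $p$, our proof of Proposition \ref{prop:divisible} gives no information at the prime $p$, since it needs the Chow weight structure with $p$ not inverted. It would also be interesting to remove the hypothesis $\cd k<\infty$ from Theorems \ref{thm:faithful} and \ref{thm:closed}. Finally, our results concern homotopy fixed points formed with the simplicial space $EG$. They show that this theory does not see $\Gal(\bar k/k)$ over the sphere, which is a concrete reason to develop the geometric Galois theory proposed in \cite[Section 5.1]{bhkms}.

\begin{thebibliography}{99}

\bibitem{andre} Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES 83 (1996).

\bibitem{aoki} K.~Aoki, \emph{The weight complex functor is symmetric monoidal}, Adv. Math. 368 (2020).

\bibitem{bachmann-quadrics} T.~Bachmann, \emph{On the invertibility of motives of affine quadrics}, Doc. Math. 22 (2017).

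\bibitem{bachmann-real} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018).

\bibitem{bg} P.~Balmer and M.~Gallauer, \emph{The geometry of permutation modules}, Invent. Math. (2025).

\bibitem{bhkms} A.~Beaudry, K.~Hess, M.~Kedziorek, M.~Merling and V.~Stojanoska, \emph{Motivic homotopical Galois extensions}, arXiv:1611.00382.

\bibitem{bc} D.~Benson and J.~Carlson, \emph{Projective resolutions and Poincar\'e duality complexes}, Trans. Amer. Math. Soc. 342 (1994).

\bibitem{bondarko} M.~Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).

\bibitem{cgm} V.~Chernousov, S.~Gille and A.~Merkurjev, \emph{Motivic decomposition of isotropic projective homogeneous varieties}, Duke Math. J. 126 (2005).

\bibitem{cd} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

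\bibitem{grso} J.~Guti\'errez, O.~R\"ondigs, M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{Motivic slices and coloured operads}, J. Topol. 5 (2012).

\bibitem{jannsen} U.~Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. 107 (1992).

\bibitem{karpenko} N.~Karpenko, \emph{Upper motives of algebraic groups and incompressibility of Severi--Brauer varieties}, J. Reine Angew. Math. 677 (2013).

\bibitem{kimura} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).

\bibitem{levine} M.~Levine, \emph{Convergence of Voevodsky's slice tower}, Doc. Math. 18 (2013).

\bibitem{mathew} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem{mnn} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

\bibitem{np} N.~Naumann and L.~Pol, \emph{Separable commutative algebras and Galois theory in stable homotopy theories}, arXiv:2305.01259.

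\bibitem{npr} N.~Naumann, L.~Pol and M.~Ramzi, \emph{The Galois theory of $G$-spectra and the Burnside ring}, arXiv:2605.10280.

\bibitem{openai} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint (2026), github.com/openai/math.

\bibitem{rognes} J.~Rognes, \emph{Galois extensions of structured ring spectra. Stably dualizable groups}, Mem. Amer. Math. Soc. 192 (2008).

\bibitem{ro} O.~R\"ondigs and P.~A.~{\O}stv{\ae}r, \emph{Modules over motivic cohomology}, Adv. Math. 219 (2008).

\bibitem{rso} O.~R\"ondigs, M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{The first stable homotopy groups of motivic spheres}, Ann. of Math. 189 (2019).

\bibitem{sosnilo} V.~Sosnilo, \emph{Theorem of the heart in negative $K$-theory for weight structures}, Doc. Math. 24 (2019).

\bibitem{swan} R.~Swan, \emph{Induced representations and projective modules}, Ann. of Math. 71 (1960).

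\bibitem{vishik} A.~Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu 21 (2022).

\bibitem{voevodsky} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).

\end{thebibliography}

\end{document}
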